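\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Beyond the upsilon bound]{The Nonorientable Milnor Conjecture Beyond the Upsilon Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batson conjectured that the nonorientable 4-genus $\gamma_4$ of a torus knot equals its pinch number $n$. Jabuka and Van Cott confirmed this whenever the lower bound of Ozsv\'ath, Stipsicz and Szab\'o reaches $n$, and Lobb showed that it fails in general. For every $n$ we prove the conjecture for infinitely many torus knots on which that lower bound is zero. These belong to a larger family on which we show that $\gamma_4$ is $n$ or $n-1$. We also show that torus knots absorb alternating knots: for each alternating knot $J$ there are infinitely many torus knots $T$ with $\gamma_4(T\# J)=\gamma_4(T)$. Finally, for every torus knot, the conjecture holds among surfaces that meet the disk bounded by the braid axis at most once, and each further pair of intersection points saves at most one.
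\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Kronheimer and Mrowka \cite{KM} proved that the smooth 4-genus of the torus knot $T(p,q)$ is $\frac12(p-1)(q-1)$, a statement known as Milnor's Conjecture. Its nonorientable counterpart concerns $\gamma_4(K)$, the least first Betti number of a smooth, connected, nonorientable surface in $B^4$ with boundary $K$.

A \emph{pinch move} is a band move between two neighboring strands of a torus knot, performed on the torus. It produces a smaller torus knot, and repeating it leads to the unknot. Throughout, $p,q>1$ are relatively prime, $q$ is odd, and $p>q$ if $p$ is odd. Following Jabuka and Van Cott \cite{JVC}, we write the sequence of moves as
\[
T(p,q)=T(p_n,q_n)\xrightarrow{\eps_n}\cdots\xrightarrow{\eps_2}T(p_1,q_1)\xrightarrow{\eps_1}T(p_0,1),
\]
where only the last knot is trivial. Put $q_0=1$ and $v_k=(p_k,q_k)$. The signs are given by $p_{k-1}q_k-q_{k-1}p_k=2\eps_k$. By \cite[Theorem 2.6]{JVC} there are positive even integers $m_1,\dots,m_{n-1}$ with
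\begin{equation}\label{recursion}
v_{k+1}=m_kv_k-\eps_k\eps_{k+1}v_{k-1}.
\end{equation}
Conversely, every choice of $p_0\ge0$, of an odd $q_1\ge 3$, and of the $\eps_k$ and $m_k$ occurs for exactly one pair $(p,q)$, provided $\eps_1=-1$ when $p_0\le1$. The $n$ bands, together with a disk, form a surface that shows $\gamma_4(T(p,q))\le n$.

\begin{conjecture}[Batson \cite{Batson}]\label{conj}
$\gamma_4(T(p,q))$ equals the pinch number $n$.
\end{conjecture}

Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} proved the \emph{OSS bound} $|\upsilon-\frac12\sigma|\le\gamma_4$. Jabuka and Van Cott evaluated it on all torus knots. They found \cite[Theorem 1.10]{JVC} that it equals $n$ precisely when $p$ is even and all $\eps_k=1$, or when $p$ is odd and
\begin{equation}\label{star}
q_1\equiv\eps_1 \pmod 4\qquad\text{and}\qquad m_k\equiv 2\pmod 4\ \text{ for all }k.
\end{equation}
Sabloff \cite{Sabloff} showed that Batson's surface is always minimal among surfaces with its normal Euler number.

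The conjecture itself is false. Lobb \cite{Lobb} found that $T(4,9)$ bounds a M\"obius band, and Longo \cite{Longo} and Sinha \cite{Sinha} gave infinite families of counterexamples. Binns, Kang, Simone and Tru\"ol \cite{BKST} obtained a lower bound from involutive knot Floer homology. They used it to prove that $\gamma_4=n-1$ for certain counterexamples, and to verify the conjecture for $T(4,q)$ with $q\equiv5,7\pmod 8$. Their evaluation of the bound on torus knots involves only the last entry of a continued fraction of $q/p$. Further obstructions to M\"obius bands appear in \cite{FG,Jo}.

\subsection{New values of $\gamma_4$}
Our first result shows that condition \eqref{star} nearly determines $\gamma_4$ for even $p$ as well.

\begin{theorem}\label{ThmBound}
If $p$ is even, then
\[
\gamma_4(T(p,q))\ \ge\ (\upsilon-\tfrac12\sigma)(T(p+q,q))-1.
\]
In particular, if $p$ is even and \eqref{star} holds, then $n-1\le\gamma_4(T(p,q))\le n$.
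\end{theorem}

The right-hand side is given in closed form by \cite[Theorem 1.7]{JVC}. Both $n$ and $n-1$ occur, and our criteria for them depend on whether the pinch moves repeat.

\begin{definition}
A \emph{run of length $c$} consists of $c$ consecutive pinch moves for which the difference $v_k-v_{k-1}$ is the same.
\end{definition}

By \eqref{recursion}, the moves with indices $k$ and $k+1$ form a run exactly when $m_k=2$ and $\eps_k=\eps_{k+1}$.

\begin{theorem}\label{ThmExact}
Let $p$ be even and suppose that \eqref{star} holds.
\begin{itemize}
\item[(a)] Suppose that $\eps_k=-1$ and $m_k\neq2$ for all $k$, that $q_1\ne3$, and that $p_0\neq2,4$. Then
\[
(\upsilon-\tfrac12\sigma)(T(p,q))=0\qquad\text{and}\qquad\gamma_4(T(p,q))=n.
\]
\item[(b)] Suppose that $p<q$ and that the moves with indices $2,\dots,n$ contain a run of length $q_1$. Then $\gamma_4(T(p,q))=n-1$.
\end{itemize}
\end{theorem}

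Part (a) verifies Conjecture \ref{conj} for infinitely many knots of each pinch number. As far as we know, it gives the first family with unbounded pinch number on which the conjecture is proved and the OSS bound vanishes. The proof uses Floer homology to show that a surface with $b_1<n$ would have a definite double branched cover, and then uses Donaldson's theorem to exclude such a cover.

\begin{example}
Take $p_0=0$, $q_1=7$, and $\eps_k=-1$, $m_k=6$ for all $k$. The resulting knots
\[
T(2,7),\quad T(12,41),\quad T(70,239),\quad T(408,1393),\quad\dots
\]
all have $\upsilon=\frac12\sigma$, and their nonorientable 4-genera are $1,2,3,4,\dots$. Taking instead $q_1=3$ and $(m_1,m_2,m_3)=(6,2,2)$ gives $T(32,45)$. It has $n=4$ and $\gamma_4=3$.
\end{example}

The upper bound in part (b) comes from a general property of runs.

\begin{theorem}\label{ThmAbsorb}
Let $J$ be an alternating knot with crossing number $c$. If the pinch moves of $T(p,q)$ contain a run of length at least $c$, then
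\[
\gamma_4(T(p,q)\#J)\le n.
\]
If in addition $(\upsilon-\frac12\sigma)(T(p,q))=n$, then $\gamma_4(T(p,q)\#J)=\gamma_4(T(p,q))=n$.
\end{theorem}

\begin{corollary}\label{CorAbsorb}
For every $n\ge1$ and every alternating knot $J$ with at most $n$ crossings,
\[
\gamma_4\big(T(2n+2,2n+1)\#J\big)=n.
\]
Consequently, if a real-valued concordance homomorphism $\phi$ satisfies $|\phi|\le\gamma_4$, with equality on all the knots $T(2n+2,2n+1)$, then $\phi$ vanishes on all alternating knots.
\end{corollary}

For example, the sum of $T(6r+2,6r+1)$ and $r$ trefoils has $\gamma_4=3r$, while the pinch numbers of its summands add up to $4r$.

Jabuka and Van Cott asked whether $n-\gamma_4$ can be arbitrarily large for a single torus knot. \emph{We do not settle this question.} Our last theorem shows what a surface with a large saving would have to look like. View $T(p,q)$ as a closed braid on $\min(p,q)$ strands, and let $D\subset B^4$ be the standard disk bounded by the braid axis.

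\begin{theorem}\label{ThmAxis}
Let $F\subset B^4$ be a smooth connected surface with boundary $T(p,q)$ that meets $D$ transversely in $r$ points. Then
\[
b_1(F)\ \ge\ n-\lfloor r/2\rfloor .
\]
In particular, for every torus knot, Conjecture \ref{conj} holds among the surfaces that meet $D$ at most once.
\end{theorem}

The case $r=0$ can also be deduced from the work of Levine, Ruberman and Strle \cite{LRS} on surfaces in the product of a lens space and an interval.

\subsection{Organization}
Section \ref{SecRuns} contains the band moves behind Theorem \ref{ThmAbsorb}. In Section \ref{SecV0} we bound the intersection form of a double branched cover in terms of the invariant $V_0$, and we compute $V_0$ for torus knots. Section \ref{SecLattice} treats the definite case. Section \ref{SecMain} proves Theorems \ref{ThmBound}, \ref{ThmExact} and \ref{ThmAbsorb}, and Section \ref{SecCounter} proves Theorem \ref{ThmAxis}.

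\section{Runs of pinch moves}\label{SecRuns}

For a primitive class $v$ on the standard torus, write $T(v)$ for the corresponding torus knot. A run of length $c$ leads from $T(v+2cu)$ to $T(v)$, where $u$ and $v$ form a basis of the first homology of the torus. The next lemma shows that the same number of bands can create an alternating summand along the way. Longo's bands \cite{Longo}, which turn certain torus knots into two-bridge knots, are an earlier construction in this spirit.

\begin{lemma}\label{LemAbsorb}
Let $u,v$ be such a basis, and let $J$ be an oriented knot with an alternating diagram having $c\ge1$ crossings. Then there is a nonorientable cobordism from $T(v+2cu)$ to $T(v)\#J$ that consists of $c$ bands.
\end{lemma}

\begin{proof}
Let $A$ be an annular neighborhood in the torus of a curve in the class $u$. The knot $T(v)$ crosses $A$ once, and $T(v+2cu)$ is obtained from it by $2c$ Dehn twists supported in $A$. Thicken $A$ to a solid torus $R\times S^1$, where $R=[0,2c+1]\times[-1,1]$ and $A=E\times S^1$ with $E=[0,2c+1]\times\{0\}$. Identify $E$ with $[0,2c+1]$ and $S^1$ with $\mathbb R/2\pi\Z$, and fix a small $\eta>0$.

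For a suitable direction on $S^1$, the knot $T(v+2cu)$ meets this solid torus in an arc made of two kinds of pieces. There are $2c$ \emph{long strands} $\{i\}\times[\eta,2\pi-\eta]$, for $i=1,\dots,2c$. There are also $2c+1$ \emph{rungs}. The rung over $[i,i+1]\subset E$ rises from level $-\eta$ at its left end to level $\eta$ at its right end, except that the two ends of the whole arc lie at level $0$.

Let $\gamma_1,\dots,\gamma_c$ be disjoint arcs in $R$ that join the points $1,\dots,2c$ in pairs and are otherwise disjoint from $E$. Attach the bands $\gamma_l\times[\pi-\eta,\pi+\eta]$. Each is a flat band between two parallel, coherently oriented strands, so the resulting cobordism is nonorientable. After the band moves, slide the two new arcs of each band along $\gamma_l\times S^1$, one to level $\eta$ and the other to level $-\eta$. The new tangle lies in the ball $R\times[-\eta,\eta]$. It consists of the rungs and the arcs $\gamma_l\times\{\pm\eta\}$.

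Project this tangle to $R$. The arc $\gamma_l\times\{\eta\}$ joins the two rungs lying to the left of the endpoints of $\gamma_l$, and $\gamma_l\times\{-\eta\}$ joins the two rungs lying to their right. Since $\gamma_l$ lies on one side of $E$, these two arcs can be drawn so as to cross exactly once. The projection is therefore obtained from $E$ by inserting one crossing along each $\gamma_l$. Each rung is an edge of the diagram with an underpass at its left end and an overpass at its right end. So the diagram is alternating, and starting from the left end of $E$, its first crossing is an overpass.

Now cut the given diagram of $J$ at an edge that leads into an overpass. Smooth all its crossings so that a single arc remains. This is possible for any connected diagram, by using a spanning tree of a checkerboard graph. Straighten the arc to $E$, with the initial end on the left. The sites of the crossings become arcs $\gamma_1,\dots,\gamma_c$ as above.

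The construction then returns an alternating diagram with the same projection and the same first crossing as the given one. It therefore returns the given diagram, and the new knot is $T(v)\#J$. If our coordinates reverse the orientation of $S^3$, or the arc is traversed from right to left, we apply the argument to the mirror image or the reverse of $J$.
\end{proof}

\section{A lower bound from $V_0$}\label{SecV0}

For a connected surface $F\subset B^4$ with boundary a knot $K$, let $e(F)$ be its normal Euler number relative to the Seifert framing. Relative to the framing $f$, the Euler number is then $e(F)+f$. The standard M\"obius band of $T(2,3)$ has $e=-6$. By \cite[Theorem 1.1]{OSS},
\begin{equation}\label{OSSe}
|2\upsilon(K)-\tfrac12e(F)|\le b_1(F).
\end{equation}
The double cover $W_F$ of $B^4$ branched along $F$ satisfies \cite{GL,GiL}
\begin{equation}\label{GLe}
b_2(W_F)=b_1(F),\qquad \sigma(W_F)=\sigma(K)-\tfrac12e(F).
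\end{equation}

\subsection{An inequality with the Euler number}
The next proposition is a form of the involutive bound of \cite{BKST} that retains $e(F)$. Since we need this form, we include a proof.

We use the involutive correction terms $\underline d,\overline d$ and the concordance invariants $\underline V_0,\overline V_0$ of Hendricks and Manolescu \cite{HM}. Write $-K$ for the reversed mirror image of $K$. We need the following facts.
\begin{itemize}
\item[(F1)] For a rational homology sphere $Y$ with a spin structure, $\underline d(-Y)=-\overline d(Y)$, and $\underline d(Y)=d(Y)$ if $Y$ is an L-space. If $X$ is a negative definite spin cobordism from $Y_0$ to $Y_1$ with $b_1(X)=0$, then $\underline d(Y_0)+\frac14b_2(X)\le\underline d(Y_1)$ \cite{HM}.
\item[(F2)] For large odd $N$ we have $\overline d(S^3_N(K))=\frac14(N-1)-2\overline V_0(K)$ in the spin structure. If $K$ is a positive torus knot, then $\overline V_0(-K)=-V_0(K)$ \cite{HM}.
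\item[(F3)] $\overline V_0(K_1\#K_2)\le\underline V_0(K_1)+\overline V_0(K_2)$ \cite{Zemke}.
\item[(F4)] $\underline V_0(K)\le\lceil\frac12(g_4(K)+1)\rceil$ \cite{JZ}.
\item[(F5)] The boundary of the oriented disk bundle over $\mathbb{RP}^2$ with odd Euler number $e'$ is an L-space with correction terms $0$, $0$, $\frac14(e'+2)$, $\frac14(e'-2)$ \cite{LRS}.
\end{itemize}

\begin{proposition}\label{PropV0}
If a positive torus knot $K$ bounds a nonorientable surface $F\subset B^4$, then
\[
2V_0(K)\le\tfrac12b_1(F)-\tfrac14e(F)+1 .
\]
\end{proposition}

\begin{proof}
Summing $F$ with a projective plane of Euler number $2$ does not change the right-hand side. We may therefore assume that $b_1(F)=2g+1$ with $g$ odd. Put $e=e(F)$.

Choose a one-sided curve on $F$ with orientable complement, and an embedded disk in $B^4$ that it bounds, with interior transverse to $F$. A regular neighborhood of this disk is a ball that meets $F$ in a M\"obius band and some disks. Outside the ball, order the critical points of the height function on $F$ so that the minima come first, followed by a minimal set of saddles that connects all the components. This enlarges the ball to one that meets $F$ in a single M\"obius band $M$. Let $K'=\partial M$. The rest of $F$ is an orientable cobordism of genus $g$ from $K'$ to $K$. Hence $e(M)=e$ and $g_4(K\#-K')\le g$.

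Let $N$ be large and odd. In the trace of $(-N)$-surgery on $K'$, cap $M$ with the core of the 2-handle. The resulting projective plane has Euler number $e-N$ and is dual to $w_2$. Its tubular neighborhood is a rational homology ball. Removing this neighborhood leaves a spin cobordism to $S^3_{-N}(K')$ that is negative definite and has $b_1=0$ and $b_2=1$. For large $N$, the least of the numbers in (F5) is $\frac14(e-N-2)$. So (F1) and (F2) give
\[
\tfrac14(e-N-2)+\tfrac14\ \le\ \underline d(S^3_{-N}(K'))=-\tfrac14(N-1)+2\overline V_0(-K').
\]
That is, $2\overline V_0(-K')\ge\frac14e-\frac12$.

The knot $-K'$ is concordant to $(K\#-K')\#-K$. By (F2), (F3) and (F4), and since $g$ is odd,
\[
2\overline V_0(-K')\le 2\underline V_0(K\#-K')+2\overline V_0(-K)\le g+1-2V_0(K).
\]
Therefore $2V_0(K)\le g+\frac32-\frac14e$, which is the claim.
\end{proof}

By \eqref{GLe} we have $b_2^\pm(W_F)=\frac12\big(b_1(F)\pm(\sigma(K)-\frac12e(F))\big)$. Proposition \ref{PropV0} and \eqref{OSSe} therefore take the following form.

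\begin{corollary}\label{Corbpm}
If a positive torus knot $K$ bounds a nonorientable surface $F$, then
\[
b_2^+(W_F)\ge 2V_0(K)+\tfrac12\sigma(K)-1,\qquad b_2^-(W_F)\ge\upsilon(K)-\tfrac12\sigma(K).
\]
In particular, $b_1(F)\ge\upsilon(K)+2V_0(K)-1$.
\end{corollary}

\subsection{Computing $V_0$ for torus knots}

\begin{proposition}\label{PropIdentity}
If $p$ is even, then
\[
(\upsilon+2V_0)(T(p,q))=(\upsilon-\tfrac12\sigma)(T(p+q,q)).
\]
\end{proposition}

\begin{proof}
The number $V_0=V_0(T(p,q))$ counts the elements of the semigroup generated by $p$ and $q$ that are less than $\frac12(p-1)(q-1)$ \cite{BL}. Writing such an element as $\frac12(x-1)p+\frac12(y-1)q$, we get
\[
V_0=\#\{(x,y): x,y>0\text{ odd},\ xp+yq<pq\}.
\]
The lattice point formula for the signature \cite{GLM} reads
\[
-\sigma(T(p+q,q))=(p+q-1)(q-1)-4\Lambda ,
\]
where $\Lambda$ counts the pairs of positive even integers $(x,y')$ with $x(p+q)+y'q<(p+q)q$.

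Substitute $y=x+y'-q$. Then $\Lambda$ counts the pairs $(x,y)$ with $x$ even, $y$ odd, $0<x<q$, $y>x-q$ and $xp+yq<pq$. For $y<0$ the last condition is automatic, and there are $\frac18(q-1)(q-3)$ such pairs. The reflection $(x,y)\mapsto(q-x,p-y)$ matches the pairs having $y>0$ with the points of $(0,q)\times(0,p)$ that have odd coordinates and lie above the line $xp+yq=pq$. This line contains no interior lattice point of the rectangle, so there are $\frac14p(q-1)-V_0$ of them. It follows that
\[
-\sigma(T(p+q,q))=\tfrac12(q^2-1)+4V_0 .
\]
On the other hand, $\upsilon(T(p+q,q))=\upsilon(T(p,q))-\frac14(q^2-1)$ by \cite[Lemma 3.1]{JVC}. The two formulas give the result.
\end{proof}

\begin{remark}
If $p$ and $q$ are both odd, the same reflection shows that $\sigma=-4V_0$ for $T(p,q)$. In that case Corollary \ref{Corbpm} adds nothing to the OSS bound.
\end{remark}

\section{Definite double branched covers}\label{SecLattice}

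In this section $(p,q)$ satisfies the hypotheses of Theorem \ref{ThmExact}(a), and $n\ge2$. Put
\[
a_0=\tfrac12(q_1-3),\qquad a_k=\tfrac12m_k-2\quad(1\le k\le n-1).
\]
Then $a_0\ge2$ is even, and $a_k\ge1$ is odd for $k\ge1$. Also $p_0=0$ or $p_0\ge6$. We will prove the following.

\begin{proposition}\label{PropDefinite}
If $F$ has boundary $T(p,q)$ and $W_F$ is positive definite, then $b_1(F)\ge n$.
\end{proposition}

Donaldson's theorem was applied to M\"obius bands in this way by Jabuka and Kelly \cite{JK}. Our count of coordinates resembles the one used for lens spaces by Aceto, McCoy and Park \cite{AMP}.

\subsection{The plumbing}
Write $[c_1,\dots,c_l]=c_1-1/[c_2,\dots,c_l]$, and let $2^{(a)}$ denote a string of $a$ twos.

\begin{lemma}\label{LemPlumbing}
The double branched cover of $T(p,q)$ bounds a negative definite plumbing $X$ on a star-shaped tree $\Gamma$ with three legs. With the signs of the weights reversed, the center has weight $1$. Read from the center, two of the legs have weights
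\[
3,\ 2^{(a_{n-1})},\ 4,\ 2^{(a_{n-2})},\ 4,\ \dots,\ 4,\ 2^{(a_0)}.
\]
The third has weights $m_{n-1},\dots,m_1$, followed by $q_1+1,\,2^{(p_0/2-1)}$ if $p_0>0$. In particular, $\Gamma$ has $3n+\frac12p_0+2\sum_ka_k$ vertices.
\end{lemma}

\begin{proof}
The cover is the Brieskorn manifold $\Sigma(2,p,q)$. It is Seifert fibered over $S^2$ with Euler number $-2/(pq)$. It has one exceptional fiber of order $p/2$ and two of order $q$, and the latter two have equal invariants \cite{NR}. These data determine the Seifert invariants.

Put $t_k=\frac12(q_k-q_{k-1})$ for $k\ge1$. Since $\eps_n=-1$,
\[
-1+\frac{p_{n-1}/2}{p/2}+2\cdot\frac{t_n}{q}=\frac{p_{n-1}q-q_{n-1}p}{pq}=-\frac2{pq}.
\]
So the center has weight $1$, and the legs are the continued fractions of $q/t_n$, $q/t_n$ and $p/p_{n-1}$. The last of these is as stated, by \eqref{recursion} and the relation $p_1=p_0q_1+2$.

For $q/t_n$, put $t_0=0$ and note that $t_{k+1}=t_k+(a_k+1)q_k$ for $0\le k<n$. Form the increasing sequence that goes from $t_k$ to $t_{k+1}$ in steps of size $q_k$, for $k=0,\dots,n-1$, and then append $q$. It begins with $0,1$ and ends with $t_n,q$. For each inner term $s$, the sum of its two neighbors is $4s$ if $s$ is one of $t_1,\dots,t_{n-1}$, is $3s$ if $s=t_n$, and is $2s$ otherwise. This gives the stated expansion.
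\end{proof}

\subsection{Lattice embeddings}
Give the lattice of $\Gamma$ the positive definite form in which the weights are the norms and adjacent vertices have product $-1$.

\begin{lemma}\label{LemLattice}
If the lattice of $\Gamma$ embeds in the standard lattice $\Z^N$, then $N\ge|\Gamma|+n$.
\end{lemma}

\begin{proof}
Write each of the two equal legs as
\[
x_n,\ C_{n-1},\ x_{n-1},\ \dots,\ C_1,\ x_1,\ C_0,
\]
where $C_k$ is the string of $a_k$ vertices of norm $2$. We call the $2n$ vertices $x_k$ \emph{nodes}. They are pairwise orthogonal. If $p_0>0$, there is one more string, with at least two vertices, at the end of the third leg.

\smallskip
\emph{Step 1: the strings.} Two orthogonal vectors of norm $2$ have disjoint or equal supports. In the second case they agree modulo $2$, so the corresponding vertices have the same neighbors in $\Gamma$. They would then be two leaves attached to the center, which is not the case.

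It follows that different strings have disjoint supports. It also follows that, after changing signs and reordering the basis, a string with $a$ vertices has the form $e_1-e_2,\dots,e_a-e_{a+1}$. The strings thus occupy $2n+\frac12p_0+2\sum_ka_k$ coordinates. Let $\mathcal R$ be the set of remaining coordinates. We must show that $|\mathcal R|\ge2n$.

\smallskip
\emph{Step 2: restrictions of nodes to strings.} If a node $x$ is not adjacent to a string $C$, then $x$ is constant on the support of $C$. We call $x$ \emph{regular on $C$} if this constant is zero. If $x$ is adjacent to $C$, then $x$ is constant on the support except at the nearer end coordinate, which differs by one. We then call $x$ regular on $C$ if its restriction has norm $1$. An adjacent node that is not regular vanishes at that end coordinate and equals $\pm1$ at the others, since every other restriction has norm at least $5$.

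The center has norm $1$ and is constant on every string, so it is supported in $\mathcal R$. Hence $x_n$, which has norm $3$, is nonzero both on $\mathcal R$ and on $C_{n-1}$. Every other node has norm $4$ and is nonzero on its two adjacent strings. Comparing norms, a node $x$ can fail to be regular only in one of these ways:
\begin{itemize}
\item[(i)] $x=x_1$, on the adjacent string $C_0$, with $a_0=2$;
\item[(ii)] $x\ne x_n$, on an adjacent string $C_k$ with $k\ge1$ and $a_k=3$;
\item[(iii)] $x\neq x_n$, on a nonadjacent string $C_k$ with $k\ge1$ and $a_k=1$.
\end{itemize}
In cases (ii) and (iii) we call $x$ \emph{exceptional}. An exceptional node vanishes on $\mathcal R$ and is regular on all other strings.

Two nodes cannot be of type (iii) on the same string. That string would contribute $\pm2$ to their product, and they have at most one adjacent string in common, which contributes at most $1$ in absolute value.

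\smallskip
\emph{Step 3: there are no exceptional nodes.} In both legs, give $x_k$ height $2k-1$ and give $C_k$ height $2k$. Suppose exceptional nodes exist. Among these nodes and the strings on which they are exceptional, choose one of greatest height.

Suppose first that it is a string $C$, with $x$ exceptional on $C$. The node $y$ just above $C$ is regular everywhere, and $C$ contributes $\pm1$ to $x\cdot y$. The other nonzero coordinates of $y$ lie in $\mathcal R$ and on the string above $y$, if there is one. The node $x$ vanishes on both. So $x\cdot y\neq0$, a contradiction.

Suppose next that it is a node $x$, exceptional on a string $C$. Let $C^+$ and $C^-$ be the strings just above and just below $x$. Every node is regular on $C^+$. So every node other than $x$ whose height is at most that of $x$ vanishes on $C^+$. If $x$ is of type (ii), then $C=C^-$, and the product of $x$ with the node just below $C$ is $\pm1$ or $\pm2$. This is impossible.

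So $x$ is of type (iii). The string $C$ contributes $\pm1$ to the product of $x$ with each of the two nodes adjacent to $C$. Both of these nodes must therefore be nonzero on $C^-$. By the last paragraph of Step 2, one of them, $y$, is the node just below $C^-$, and the other, $y'$, is of type (iii) on $C^-$. Thus $C$ and $C^-$ each have a single vertex, and $x,y,y'$ are the only nodes that are nonzero on either of them.

If $y$ were exceptional, it would be of type (iii) on some string $C''$. Both nodes adjacent to $C''$ would have to be nonzero on $C$ or $C^-$, so they would be $x$ and $y'$. But $x$ and $y'$ have no adjacent string in common. Hence $y$ is regular everywhere.

The products among $x,y,y'$ can therefore be computed on the supports $\{e_1,e_2\}$ of $C^-$ and $\{e_3,e_4\}$ of $C$. After relabeling, $y$ restricts to $\alpha e_1+\beta e_3$ with $\alpha,\beta=\pm1$. Orthogonality to $y$ forces $x$ and $y'$ to restrict to
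\[
\pm\big(\alpha e_1-\beta(e_3+e_4)\big)\qquad\text{and}\qquad\pm\big(\beta e_3-\alpha(e_1+e_2)\big).
\]
Then $x\cdot y'=\pm2$, a contradiction.

\smallskip
\emph{Step 4: counting.} Project the $2n$ nodes to $\Z^{\mathcal R}$. By Step 3 each projection has norm $2$, except that the projection of a node $x_1$ may have norm $1$. Two projections are orthogonal unless the nodes are consecutive in the same leg, and then their product is $0$ or $\pm1$. A symmetric tridiagonal matrix with off-diagonal entries in $\{0,\pm1\}$ and diagonal $(2,\dots,2,2)$ or $(2,\dots,2,1)$ is positive definite. The projections are therefore linearly independent, and $|\mathcal R|\ge2n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropDefinite}]
The manifolds $X$ and $W_F$ have the same boundary, which is a rational homology sphere. So $X\cup-W_F$ is closed and negative definite, with $b_2=|\Gamma|+b_1(F)$. By Donaldson's theorem \cite{Donaldson} its intersection form is diagonal. Lemma \ref{LemLattice} now gives $b_1(F)\ge n$.
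\end{proof}

\section{The Main Proofs}\label{SecMain}

\subsection{Proof of Theorem \ref{ThmBound}}
The inequality follows from Corollary \ref{Corbpm} and Proposition \ref{PropIdentity}.

Replacing $p_0$ by $p_0+1$, while keeping $q_1$, the $\eps_k$ and the $m_k$, replaces each $p_k$ by $p_k+q_k$. So $T(p+q,q)$ has the same $n$, $q_1$, $\eps_k$ and $m_k$ as $T(p,q)$, and both of its parameters are odd. If \eqref{star} holds, then \cite[Theorem 1.10]{JVC} and Proposition \ref{PropIdentity} give
\begin{equation}\label{Qn}
(\upsilon+2V_0)(T(p,q))=(\upsilon-\tfrac12\sigma)(T(p+q,q))=n .
\end{equation}
This proves the second statement. \qed

\subsection{Proof of Theorem \ref{ThmExact}}
(a) Since $p$ is even and all $\eps_k=-1$, we have $\upsilon=\frac12\sigma$ by \cite[Theorem 1.8]{JVC}. The equality $\gamma_4=n$ is clear for $n=1$, so let $n\ge2$.

Suppose that $T(p,q)$ bounds a nonorientable surface $F$ with $b_1(F)\le n-1$. By Corollary \ref{Corbpm} and \eqref{Qn},
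\[
b_2^+(W_F)\ge(\upsilon+2V_0)(T(p,q))-1=n-1\ge b_2(W_F).
\]
So $W_F$ is positive definite, which contradicts Proposition \ref{PropDefinite}.

(b) Theorem \ref{ThmBound} gives $\gamma_4\ge n-1$. Since $p<q$ and $p$ is even, we have $p_0=0$ and $p_1=2$ by \cite[Lemma 2.5 and Theorem 2.6]{JVC}. Let $J=-T(2,q_1)$, an alternating knot with $q_1$ crossings.

Perform the pinch moves with indices $n,\dots,2$, but replace the given run by the cobordism of Lemma \ref{LemAbsorb}. The later pinch moves can be kept away from the new summand $J$. After $n-1$ bands we reach $T(2,q_1)\#-T(2,q_1)$, which is slice. Capping it with a disk gives a nonorientable surface with $b_1=n-1$. \qed

\subsection{Proof of Theorem \ref{ThmAbsorb} and Corollary \ref{CorAbsorb}}
We may assume that $J$ is nontrivial. Starting from $T(p,q)\#J$, perform the pinch moves away from the summand $J$. Replace $c$ consecutive moves of the run by the cobordism of Lemma \ref{LemAbsorb} for the knot $-J$. After $n$ bands we reach the slice knot $J\#-J$, so $\gamma_4(T(p,q)\#J)\le n$. The invariant $\upsilon-\frac12\sigma$ is additive and vanishes on alternating knots \cite{OSS}. The OSS bound therefore gives the statement about equality.

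For $T=T(2n+2,2n+1)$ we have $v_k=(2k+2,2k+1)$. Its $n$ pinch moves form a single run, and all $\eps_k=1$. So $(\upsilon-\frac12\sigma)(T)=n$, and the first assertion of the corollary follows. For the second, take $n$ at least the crossing number of $J$. Then $|\phi(T)\pm\phi(J)|\le n=|\phi(T)|$, which forces $\phi(J)=0$. \qed

\section{Counterexamples}\label{SecCounter}

We now prove Theorem \ref{ThmAxis}. The idea is that a surface which nearly avoids $D$ can be twisted about $D$ until its boundary is a negative torus knot, and inequality \eqref{OSSe} then points the other way.

\begin{proof}[Proof of Theorem \ref{ThmAxis}]
Let $w=\min(p,q)$ and $s=\max(p,q)$, and let $\rho\in\{0,1\}$ be the parity of $w$. Note that $p_0=0$ if $\rho=0$. Identify $B^4$ with the bidisk $\{(z,\zeta):|z|,|\zeta|\le1\}$ so that $D=\{z=0\}$ and $K=T(p,q)$ is the curve $(e^{iwt},\frac12e^{ist})$. Put $e=e(F)$. By \cite[Theorem 1.13]{JVC},
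\begin{equation}\label{plus}
2\upsilon(K)-\tfrac12e=n+\tfrac12(p_0-ws-e).
\end{equation}

Since $K$ links $\partial D$ exactly $w$ times, $r\equiv\rho\pmod2$. Remove the points of $F\cap D$ in pairs by adding tubes to $F$ along disjoint arcs in $D$. This gives a surface $F'$ that meets $D$ in $\rho$ points and has
\[
b_1(F')=b_1(F)+2\lfloor r/2\rfloor,\qquad e(F')=e.
\]
If $\rho=1$, isotope $F'$ so that it agrees with $\{\zeta=0\}$ near $D$.

Let $j$ be a large integer. The map $(z,\zeta)\mapsto(z,(z/|z|)^{-j}\zeta)$ is a diffeomorphism of $B^4\setminus D$, and it fixes $\{\zeta=0\}$ pointwise. It therefore carries $F'$ to a smooth surface $F_j$ with boundary $K_j=T(w,s-jw)$. It takes the Seifert framing of $K$ to the framing $-jw^2$ of $K_j$. If $\rho=1$, it also twists a constant normal field $-j$ times around the point of $F'\cap D$. Hence
\[
e(F_j)-jw^2=e-j\rho .
\]

The mirror image of $K_j$ is $T(w,jw-s)$, and we determine its pinch moves. By \cite[Lemmas 2.1 and 2.2]{JVC}, a pinch move replaces a class $v$ by $\pm(v-2u)$, where $\det(u,v)=\pm1$ and the first coordinate of $u$ lies strictly between $0$ and that of $v$. This description is invariant under the linear map $(x,y)\mapsto(x,jx-y)$.

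The pinch moves of $T(w,jw-s)$ are thus the images of those of $T(w,s)$. For large $j$ there are again $n$ of them. They end at $T(0,1)$ if $\rho=0$, and at $T(1,j-p_0)$ if $\rho=1$. Applying \cite[Theorem 1.13]{JVC} once more,
\[
2\upsilon(K_j)=-n-\tfrac12\big(\rho j-p_0-w(jw-s)\big),
\]
and so
\begin{equation}\label{minus}
2\upsilon(K_j)-\tfrac12e(F_j)=-n+\tfrac12(p_0-ws-e).
\end{equation}
Subtract \eqref{minus} from \eqref{plus}, and apply \eqref{OSSe} to $F$ and to $F_j$. This gives
\[
2n\le b_1(F)+b_1(F_j)=2b_1(F)+2\lfloor r/2\rfloor. \qedhere
\]
\end{proof}

The bound is attained for $r=0,1$ by Batson's surfaces. It is attained for $r=2$ by the surfaces in the proof of Theorem \ref{ThmExact}(b). Indeed, their bands avoid the braid axis, and the slice knot they lead to meets a spanning disk of the axis twice.

By Theorem \ref{ThmAxis}, a surface with $b_1\le n-2$ must meet $D$ at least four times in every position. By Theorem \ref{ThmBound}, no such surface exists when $p$ is even and \eqref{star} holds. The knots $T(2n,4n+1)$, which Jabuka and Van Cott singled out, lie at the other extreme. For them both $\upsilon-\frac12\sigma$ and $\upsilon+2V_0$ vanish, and we do not know whether $\gamma_4$ is even unbounded on this family.

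\begin{thebibliography}{99}

\bibitem{AMP} P. Aceto, D. McCoy and J. Park, \emph{Definite fillings of lens spaces}, arXiv:2208.02586.

\bibitem{Batson} J. Batson, \emph{Nonorientable slice genus can be arbitrarily large}, Math. Res. Lett. 21 (2014), 423--436.

\bibitem{BKST} F. Binns, S. Kang, J. Simone and P. Tru\"ol, \emph{On the nonorientable four-ball genus of torus knots}, Algebr. Geom. Topol. 25 (2025), 2209--2251.

\bibitem{BL} M. Borodzik and C. Livingston, \emph{Heegaard Floer homology and rational cuspidal curves}, Forum Math. Sigma 2 (2014), e28.

\bibitem{Donaldson} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. 26 (1987), 397--428.

\bibitem{FG} P. Feller and M. Golla, \emph{Non-orientable slice surfaces and inscribed rectangles}, arXiv:2003.01590.

\bibitem{GiL} P. Gilmer and C. Livingston, \emph{The nonorientable 4-genus of knots}, J. Lond. Math. Soc. 84 (2011), 559--577.

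\bibitem{GL} C. McA. Gordon and R. A. Litherland, \emph{On the signature of a link}, Invent. Math. 47 (1978), 53--69.

\bibitem{GLM} C. McA. Gordon, R. A. Litherland and K. Murasugi, \emph{Signatures of covering links}, Canad. J. Math. 33 (1981), 381--394.

\bibitem{HM} K. Hendricks and C. Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. 166 (2017), 1211--1299.

\bibitem{JK} S. Jabuka and T. Kelly, \emph{The nonorientable 4-genus for knots with 8 or 9 crossings}, Algebr. Geom. Topol. 18 (2018), 1823--1856.

\bibitem{JVC} S. Jabuka and C. A. Van Cott, \emph{On a nonorientable analogue of the Milnor conjecture}, arXiv:1809.01779.

\bibitem{Jo} W. Jo, \emph{Real Fr{\o}yshov invariants and lattice homology}, arXiv:2611.24670.

\bibitem{JZ} A. Juh\'asz and I. Zemke, \emph{New Heegaard Floer slice genus and clasp number bounds}, arXiv:2007.07106.

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, \emph{Gauge theory for embedded surfaces, I}, Topology 32 (1993), 773--826.

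\bibitem{LRS} A. S. Levine, D. Ruberman and S. Strle, \emph{Nonorientable surfaces in homology cobordisms}, Geom. Topol. 19 (2015), 439--494.

\bibitem{Lobb} A. Lobb, \emph{A counterexample to Batson's conjecture}, arXiv:1906.00799.

\bibitem{Longo} V. Longo, \emph{An infinite family of counterexamples to Batson's conjecture}, arXiv:2011.00122.

\bibitem{NR} W. D. Neumann and F. Raymond, \emph{Seifert manifolds, plumbing, $\mu$-invariant and orientation reversing maps}, Lecture Notes in Math. 664, Springer, 1978, 163--196.

\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Unoriented knot Floer homology and the unoriented four-ball genus}, Int. Math. Res. Not. (2017), 5137--5181.

\bibitem{Sabloff} J. M. Sabloff, \emph{On a refinement of the non-orientable 4-genus of torus knots}, arXiv:2206.11200.

\bibitem{Sinha} S. Sinha, \emph{The non-orientable four-ball genus of a new infinite family of torus knots}, arXiv:2507.12606.

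\bibitem{Zemke} I. Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. 119 (2019), 214--265.

\end{thebibliography}

\end{document}
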